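\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\X}{\mathcal{X}}
\def \<{\langle }
\def \>{\rangle }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title{Locally Graded Periodic Groups Saturated with Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a set of finite non-abelian simple groups. We prove that the locally graded periodic groups saturated with $\M$ are all locally finite if and only if $\M$ has bounded rank. This answers Shlepkin's Problem 14.101 of the Kourovka Notebook for locally graded groups, with no restriction on Lie types or characteristics. We also prove that an infinite simple locally graded periodic group of finite, non-zero $2$-rank is a group of Lie type over a locally finite field.
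\end{abstract}

\maketitle

\section{Introduction}

In the early 1980s, Belyaev \cite{Belyaev}, Borovik \cite{Borovik}, Hartley and Shute \cite{HartleyShute} and Thomas \cite{Thomas} proved that an infinite simple periodic linear group is a group of Lie type over a locally finite field. In particular, this identifies the union of any chain of finite simple groups of Lie type of bounded rank. A.~K.~Shlepkin asked whether a weaker covering property is enough. A group $G$ is \emph{saturated} with a set of groups $\M$ if each finite subgroup of $G$ lies in a subgroup isomorphic to a member of $\M$. Problem 14.101 of \cite{Kourovka} asks whether a periodic group saturated with finite simple groups of Lie type of bounded rank is itself a simple group of Lie type. The difficulty is to prove local finiteness.

The problem has been approached a few families at a time (see the survey \cite{LM}). The answer is positive, for example, for the groups of Lie rank one \cite{Shlepkin}, for types $\mathrm{L}_3$ and $\mathrm{U}_3$ \cite{LS}, for type ${}^3\mathrm{D}_4$ in odd characteristic \cite{WGLM} and when $G$ has $2$-rank two \cite{LSS}. For arbitrary types of bounded rank in odd characteristic, Li and Lytkina \cite{LiLytkina} proved that the $2$-subgroups of $G$ are Chernikov.

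Here we allow any mixture of types and characteristics, and we impose a condition on $G$ instead. Recall that a group is \emph{locally graded} if each non-trivial finitely generated subgroup has a proper subgroup of finite index. The infinite periodic groups of Golod \cite{Golod} and Grigorchuk \cite{Grigorchuk} are residually finite and so belong to this class. We need the condition only for certain subgroups.

\begin{hyp}\label{mainhyp}
The group $G$ is periodic, and each non-trivial subgroup of $G$ which is generated by finitely many $2$-elements has a proper subgroup of finite index.
\end{hyp}

We say that a set of finite simple groups has \emph{bounded rank} if the degrees of its alternating members and the Lie ranks of its members of Lie type are bounded.

\begin{thm}\label{thmA}
Let $\M$ be a set of finite non-abelian simple groups.
\begin{enumerate}[$(i)$]
\item If $\M$ has bounded rank, and $G$ satisfies Hypothesis \ref{mainhyp} and is saturated with $\M$, then $G$ is isomorphic to a member of $\M$ or to a simple group of Lie type over an infinite locally finite field.
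\item If $\M$ does not have bounded rank, then every countable residually finite periodic group embeds in a simple, locally residually finite, periodic group which is saturated with $\M$.
\end{enumerate}
In particular, the locally graded periodic groups saturated with $\M$ are all locally finite if and only if $\M$ has bounded rank.
\end{thm}

When the $2$-rank is finite, saturation may be replaced by simplicity.

\begin{thm}\label{thmB}
Let $G$ be an infinite simple group satisfying Hypothesis \ref{mainhyp}. If $G$ contains an involution and has finite $2$-rank, then $G$ is a simple group of Lie type over a locally finite field.
\end{thm}

Theorem \ref{thmA} $(ii)$ shows that Theorem \ref{thmB} is false without the bound on the $2$-rank. We stress that we do not settle Problem 14.101 for arbitrary periodic groups, and that the results for individual families quoted above do not assume Hypothesis \ref{mainhyp}. What we obtain in general is that any counterexample has an infinite finitely generated simple section containing an involution (Corollary \ref{cor}).

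Our aim in the proofs is to build a faithful linear representation of $G$ from finite simple quotients of its finitely generated subgroups. For this we must bound the ranks of these quotients, and we must find a fixed finite subgroup which survives in all of them. The first task is not a formality, because a finite section of a periodic group need not be a section of any finite subgroup. In Section \ref{sec-2local} we prove a substitute for Sylow's Theorem in periodic groups of finite $2$-rank, and deduce that their sections have bounded $2$-rank. That section does not use Hypothesis \ref{mainhyp}. In Section \ref{sec-identify} we construct the representation and prove Theorems \ref{thmA} $(i)$ and \ref{thmB}. The examples for Theorem \ref{thmA} $(ii)$ are built in Section \ref{sec-examples}.

Groups in this article may be infinite. A group has \emph{$2$-rank at most $d$} if its elementary abelian $2$-subgroups have order at most $2^d$. A \emph{section} of $G$ is a quotient of a subgroup of $G$. If $f$ is a positive integer then $P^f:=\<x^f \mid x \in P\>$. We write $\mathbf{Z}(H)$ for the centre of $H$ and $\alt(k)$ for the alternating group of degree $k$. All actions are on the right.

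\section{Preliminary Results}

\begin{thm}[Schur]\cite[4.9]{Wehrfritz}\label{schur}
A periodic linear group over a field is locally finite.
\end{thm}

\begin{thm}[Belyaev, Borovik, Hartley--Shute, Thomas]\cite{Belyaev,Borovik,HartleyShute,Thomas}\label{BBHST}
An infinite simple locally finite linear group is a group of Lie type over a locally finite field.
\end{thm}

\begin{thm}[Alperin]\cite{Alperin}\label{alperin}
Let $P$ be a finite $2$-group and let $W$ be maximal among the abelian normal subgroups of $P$ of exponent dividing four. Then every $x\in C_P(W)$ with $x^4=1$ lies in $W$.
\end{thm}

\begin{thm}[Hall, Roseblade]\cite[Lemma 5]{Roseblade}\label{roseblade}
If $A$ is a finite abelian $2$-group with $d$ generators, then every $2$-subgroup of $\aut(A)$ can be generated by a number of elements which is bounded in terms of $d$.
\end{thm}

The next lemma is a standard consequence of the classification of the finite simple groups.

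\begin{lemma}\label{cfsg}
Let $\M$ be a set of finite simple groups. If $\M$ has bounded rank, then there is an integer $n$ such that each member of $\M$ embeds in $\GL_n(k)$ for some field $k$. Otherwise, every finite group embeds in a member of $\M$.
\end{lemma}
\begin{proof}
Suppose that the rank is bounded. Cyclic groups embed in $\GL_1(\mathbb{C})$, for the groups of Lie type we use the adjoint representation, and only finitely many other isomorphism types remain. If the rank is not bounded, then $\M$ contains alternating or classical groups of arbitrarily large degree. For $m\geq 5$, a simple classical group of large enough degree contains $\alt(m)$, as permutation matrices in a Levi subgroup. Every finite group embeds in some $\alt(m)$.
\end{proof}

\begin{lemma}\label{rank}
There is an integer $r=r(d)$ with the following property. If $P$ is a finite $2$-group of $2$-rank at most $d$, then each section of $P$ is generated by $r$ elements, and each section of exponent at most $e$ has order at most $e^{r+r^2}$.
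\end{lemma}
\begin{proof}
A maximal abelian normal subgroup $A$ of $P$ is generated by $d$ elements and is self-centralizing. So $P/A$ embeds in $\aut(A)$, and Theorem \ref{roseblade} gives $r$. In a section of exponent at most $e$, a maximal abelian normal subgroup has order at most $e^r$ and has at most $e^{r^2}$ automorphisms.
\end{proof}

For a finite $2$-group $P$ and a power $f$ of $2$, we set
\[V_f(P):=\<x \in P^f \mid x^4=1\>.\]
This subgroup is characteristic in $P$. Notice that $V_{2f}(P)\leq V_f(P)$, and that $V_f(R)\leq V_f(P)$ whenever $R \leq P$.

\begin{lemma}\label{count}
Let $P$ be a finite $2$-group of $2$-rank at most $d$, and let $f\geq 4^{d^2}$ and $n$ be powers of $2$.
\begin{enumerate}[$(i)$]
\item $V_f(P)\leq \mathbf{Z}(P^f)$, $|V_f(P)|\leq 4^d$ and $|\aut(V_f(P))|\leq 4^{d^2}$.
\item The number of $x \in C_P(V_f(P))$ with $x^n=1$ is bounded in terms of $d$, $f$ and $n$.
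\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Let $W$ be as in Theorem \ref{alperin}. Each subgroup of $W$ is generated by $d$ elements and has order at most $4^d$, and so has at most $4^{d^2}$ automorphisms. Thus $|P/C_P(W)|$ divides $f$ and $P^f\leq C_P(W)$. By Theorem \ref{alperin}, $V_f(P)\leq W$, and $(i)$ follows.

$(ii)$ Set $A:=P^f$ and $C:=C_P(V_f(P))$. By $(i)$, $A \trianglelefteq C$. Set $A_i:=\{y \in A \mid y^{2^i}=1\}$, so that $A_2\leq \mathbf{Z}(C)$. Let $y \in A_3$ and $x\in C$, and write $y^x=yc$ with $c \in A$. Since $y^2$ is central in $C$, we have $(yc)^2=y^2$ and so $y$ inverts $c$. Every element of order four in $A$ is central and therefore $c^2=1$. This shows that $A_3/A_1\leq \mathbf{Z}(C/A_1)$. We may now repeat the argument in $C/A_1$. By induction, each $A_i$ is a normal subgroup of $C$ and $A_{i+2}/A_i\leq \mathbf{Z}(C/A_i)$.

Let $x \in C$ and let $y\in A$ have order $2^j$ with $j \geq 2$. Then $(xy)^2=x^2y_1$, where $y_1=y^xy\in y^2A_{j-2}$. Hence $y_1$ has order $2^{j-1}$. Iterating, we see that $(xy)^n\neq x^n$ whenever the order of $y$ exceeds $n$. So, with $n=2^m$, each coset of $A$ in $C$ contains at most $|A_m|$ solutions of $x^n=1$. Finally $C/A$ has exponent at most $f$ and $A_m$ has exponent at most $n$, so Lemma \ref{rank} bounds the orders of both groups.
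\end{proof}

\section{Determining the 2-Structure of $G$}\label{sec-2local}

Throughout this section $K$ is a periodic group. By a \emph{family} we mean a non-empty set $\X$ of finite $2$-subgroups of $K$ which is closed under conjugation and under taking subgroups. A member of $\X$ is \emph{critical} if it has index two in a subgroup which is not in $\X$.

If $X\in \X$ lies in a finite $2$-subgroup $R\notin \X$, then a chain from $X$ to $R$ with all indices two passes through a critical subgroup. In particular, a family with no critical member consists of all the finite $2$-subgroups of $K$. The next lemma is a form of the dihedral argument, going back to Shunkov \cite{Shunkov}, which shows that finite Sylow $2$-subgroups of a periodic group are conjugate.

\begin{lemma}\label{push}
Let $X$ be a critical member of a family $\X$. If $X$ has index two in $X_1\in \X$, then $X_1$ is contained in a critical member of $\X$.
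\end{lemma}
\begin{proof}
Let $X$ have index two in $X_2\notin \X$. Then $\<X_1,X_2\>/X$ is a periodic group generated by two involutions, so $\<X_1,X_2\>$ is finite. By Sylow's Theorem, $R:=\<X_1,X_2^g\>$ is a $2$-group for some $g\in \<X_1,X_2\>$. Since $X_2^g \notin \X$ we have $R\notin \X$, and so there is a critical subgroup between $X_1$ and $R$.
\end{proof}

We first use this to separate characteristic two from the other characteristics.

\begin{lemma}\label{dichotomy}
Suppose that each finite $2$-subgroup of $K$ embeds in $\GL_n(k)$ for some field $k$, which may depend on the subgroup. Then either every $2$-element of $K$ has order less than $2n$, or $K$ has $2$-rank at most $n$.
\end{lemma}
\begin{proof}
A finite $2$-subgroup of $\GL_n(k)$ has exponent less than $2n$ if $k$ has characteristic two, and has $2$-rank at most $n$ otherwise. Assume that some $2$-element of $K$ has order at least $2n$. Let $\X$ be the family of subgroups which lie in a finite $2$-subgroup of exponent at least $2n$. Every member of $\X$ has $2$-rank at most $n$, so it suffices to show that $\X$ has no critical member.

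A critical member has exponent less than $2n$, as it lies in a finite $2$-subgroup outside $\X$. So by Lemma \ref{rank} the critical members have bounded order. Suppose that $X$ is one of largest order. Then $X$ is properly contained in a finite $2$-subgroup of exponent at least $2n$, and so has index two in a member of $\X$. Lemma \ref{push} now gives a larger critical member, which is a contradiction.
\end{proof}

For the rest of this section we assume that $K$ has $2$-rank at most $d$.

\begin{lemma}\label{stable}
There is a power $f\geq 4^{d^2}$ of $2$ and a finite $2$-subgroup $Q$ of $K$ such that, with $V:=V_f(Q)$, the following hold.
\begin{enumerate}[$(i)$]
\item $Q$ is generated by squares of elements of $K$, and $V\leq \mathbf{Z}(Q)$.
\item $V_f(P)=V$ for every finite $2$-subgroup $P$ of $K$ which contains $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a power $f\geq 4^{d^2}$ of $2$, let $v(f)$ be the largest value of $|V_f(P)|$ as $P$ runs over the finite $2$-subgroups of $K$. This exists by Lemma \ref{count} $(i)$, and $v(2f)\leq v(f)$. Choose $f$ with $v(f)$ least. Then there is a finite $2$-subgroup $P_0$ with $|V_{2f^2}(P_0)|=v(f)$. Set $Q:=P_0^{2f}$. Since $Q^f\geq P_0^{2f^2}$, we have $|V|=v(f)$, which gives $(ii)$. Also $V\leq V_{2f}(P_0)\leq \mathbf{Z}(Q)$ by Lemma \ref{count} $(i)$, which gives $(i)$.
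\end{proof}

We fix $f$, $Q$ and $V$ as in Lemma \ref{stable}. For a finite $2$-subgroup $P$ and a power $n$ of $2$, set
\[\Delta_n(P):=\{x \in C_P(V_f(P)) \mid x^n=1\}.\]
This is a normal subset of $P$, and by Lemma \ref{count} $(ii)$ its size is bounded independently of $P$. The subgroups $Y$ in the next lemma serve as our Sylow $2$-subgroups.

\begin{lemma}\label{sylow}
Let $Q\leq H\leq K$ and let $n\geq 2|Q|$ be a power of $2$. Then $H$ has a finite $2$-subgroup $Y\geq Q$ with the following properties.
\begin{enumerate}[$(i)$]
\item If $h \in H$ and $P$ is a finite $2$-subgroup of $H$ containing $Y^h$, then $Y^h=\<\Delta_n(P)\>$.
\item If $Y\leq H_0\leq H$, then each finite $2$-subgroup of $H_0$ normalizes an $H_0$-conjugate of $Y$.
\item If $H$ contains an involution, then $Y\neq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the finite $2$-subgroups of $H$ containing $Q$, choose $P_1$ with $|\Delta_n(P_1)|$ largest, and set $Y:=\<\Delta_n(P_1)\>$. By Lemma \ref{stable}, $V_f(P_1)=V$ is centralized by $Q$, so $Q \leq Y$.

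$(i)$ We may assume that $h=1$. Then $V_f(P)=V$ and so $\Delta_n(P_1)\subseteq \Delta_n(P)$. The choice of $P_1$ gives equality.

$(ii)$ We work in $H_0$. Let $\X$ be the family of finite $2$-subgroups of $H_0$ which normalize an $H_0$-conjugate of $Y$, and suppose that $\X$ has a critical member. Set $m:=|Y|$. Choose a critical member $X$ with $|V_f(X)|$ largest and, subject to this, with $|\Delta_m(X)|$ largest. After conjugating, we may assume that $X$ normalizes $Y$.

By $(i)$, $Y$ is normal in every finite $2$-subgroup of $H_0$ which contains it, so all such subgroups are in $\X$. As $X$ is critical, it follows that $Y\nleq X$. Set $P:=XY \in \X$ and choose $X_1\leq P$ containing $X$ with index two. By the Modular Law, $X_1=X(X_1\cap Y)$, so there exists $b\in (X_1\cap Y)\setminus X$. By $(i)$, $b$ centralizes $V_f(P)$ and therefore centralizes $V_f(X)$.

By Lemma \ref{push}, $X_1$ lies in a critical subgroup $X^*$. The choice of $X$ gives $V_f(X^*)=V_f(X)$. Hence $\Delta_m(X^*)$ contains both $\Delta_m(X)$ and $b$, which contradicts the choice of $X$. So $\X$ has no critical member and $(ii)$ holds.

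$(iii)$ This is clear if $Q\neq 1$. If $Q=1$ and $t\in H$ is an involution, then $|\Delta_n(P_1)|\geq |\Delta_n(\<t\>)|=2$.
\end{proof}

\begin{lemma}\label{sections}
Let $N \trianglelefteq K$ be such that $K/N$ is a finite elementary abelian $2$-group. Then $|K/N|\leq 2^{r(d)+2d^2}$.
\end{lemma}
\begin{proof}
Since $Q$ is generated by squares, $Q\leq N$. Apply Lemma \ref{sylow} with $H=N$ to obtain a subgroup $Y_0$. Let $g\in K$. Then $Q^g\leq N$ normalizes $Y_0^h$ for some $h\in N$. The finite $2$-group $P:=Q^gY_0^h$ contains $Q^g$ and $Q^h$, so Lemma \ref{stable} $(ii)$ gives $V^g=V_f(P)=V^h$. Therefore $K=N_K(V)N$. Set $C:=C_K(V)$. By Lemma \ref{count} $(i)$,
\[[K:CN]\leq [N_K(V):C]\leq 4^{d^2}.\]

Since $C$ is periodic, the finite $2$-group $CN/N$ is generated by the images of finitely many $2$-elements $y_1,\ldots,y_s$ of $C$. Choose a power $n\geq 2|Q|$ of $2$ such that $y_i^n=1$ for each $i$. We have $Q\leq C$, so we may apply Lemma \ref{sylow} with $H=C$ to obtain a subgroup $Y$. By part $(ii)$ of that lemma, some $C$-conjugate $z_i$ of $y_i$ normalizes $Y$. Now $z_i$ centralizes $V=V_f(\<z_i\>Y)$, and so $z_i\in Y$ by part $(i)$. As $K/N$ is abelian, $Nz_i=Ny_i$. Hence $CN/N=YN/N$, which has order at most $2^{r(d)}$ by Lemma \ref{rank}.
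\end{proof}

\section{The Identification of $G$}\label{sec-identify}

\begin{lemma}\label{bounded}
Let $G$ be a periodic group which has finite $2$-rank, or whose $2$-elements have bounded order. Then the set of finite simple sections of $G$ has bounded rank.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{cfsg}, every finite group is a section of $G$. In the first case this contradicts Lemma \ref{sections}, applied to the subgroups of $G$. In the second case, a cyclic $2$-group which is a section of $G$ is generated by the image of a $2$-element, and so has bounded order.
\end{proof}

The next lemma adapts the ultraproduct proof of Mal'cev's local theorem for linear groups (for which see \cite[Chapter 2]{Wehrfritz}). The representations we start from need not be faithful, and we use simplicity to make up for this.

\begin{lemma}\label{linear}
Let $G$ be a simple group satisfying Hypothesis \ref{mainhyp}, and let $Y$ be a non-trivial finite subgroup of $G$. Assume that
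\begin{enumerate}[$(i)$]
\item the set of finite simple sections of $G$ has bounded rank; and
\item each finite subset $F$ of $G$ lies in a subgroup $K_F\geq Y$ which is generated by finitely many $2$-elements and satisfies $K_F=\<Y^{K_F}\>$.
\end{enumerate}
Then $G$ is finite or is a simple group of Lie type over a locally finite field.
\end{lemma}
\begin{proof}
By Hypothesis \ref{mainhyp}, each $K_F$ has a finite simple quotient, and by $(ii)$ the image of $Y$ in this quotient is non-trivial. So by $(i)$ and Lemma \ref{cfsg} there are an integer $n$, independent of $F$, fields $k_F$ and homomorphisms $\phi_F:K_F\rightarrow \GL_n(k_F)$ with $\phi_F(Y)\neq 1$.

Let $I$ be the set of finite subsets of $G$. The sets $I_g:=\{F\in I\mid g\in F\}$, for $g \in G$, have the finite intersection property and so belong to an ultrafilter $\mathcal{U}$ on $I$. Let $k$ be the ultraproduct of the fields $k_F$ with respect to $\mathcal{U}$. For $g\in G$, the matrix $\phi_F(g)$ is defined for all $F\in I_g$, and these matrices determine an element $\phi(g)\in \GL_n(k)$. Since $\phi_F(gh)=\phi_F(g)\phi_F(h)$ for all $F\in I_g\cap I_h\cap I_{gh}$, the map $\phi$ is a homomorphism.

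The finitely many sets $\{F\in I\mid \phi_F(y)\neq 1\}$, for $y\in Y$, cover $I$. So one of them belongs to $\mathcal{U}$ and therefore $\phi(Y)\neq 1$. As $G$ is simple, $\phi$ is injective. The result now follows from Theorems \ref{schur} and \ref{BBHST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{sylow} with $H=K=G$ to obtain $n$ and a finite $2$-subgroup $Y\neq 1$. As $G$ is simple, it is generated by the conjugates of $Y$. So any finite subset $F$ lies in a subgroup $K_F:=\<Y,Y^{g_1},\ldots,Y^{g_s}\>$. By Lemma \ref{sylow} $(ii)$, $Y^{g_i}$ normalizes $Y^{h_i}$ for some $h_i\in K_F$. Then Lemma \ref{sylow} $(i)$ gives
\[Y^{g_i}=\<\Delta_n(Y^{g_i}Y^{h_i})\>=Y^{h_i}.\]
Hence $K_F=\<Y^{K_F}\>$, and Lemmas \ref{bounded} and \ref{linear} complete the proof.
\end{proof}

\begin{lemma}\label{simple}
Let $G$ be a periodic group saturated with a set of finite non-abelian simple groups. Then $G$ is simple and contains an involution $t$. Furthermore, each finite subset of $G$ lies in a subgroup $\<L_1,\ldots,L_s\>$, where $s \geq 1$ and each $L_i$ is a finite non-abelian simple group containing $t$.
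\end{lemma}
\begin{proof}
Each element of $G$ lies in a finite non-abelian simple subgroup, and such a subgroup is generated by involutions. So $G$ contains an involution $t$ and is generated by involutions. For each involution $u$, the dihedral group $\<t,u\>$ is finite and so lies in a finite non-abelian simple subgroup $L_u$. These subgroups generate $G$, which proves the last statement. Since $L_u=\<t^{L_u}\>$, it also shows that $G=\<t^G\>$.

Let $1\neq x\in N\trianglelefteq G$. A finite non-abelian simple subgroup containing $x$ lies in $N$, so $N$ contains an involution $u$. Then $t\in L_u\leq N$ and so $N=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} $(i)$]
By saturation and Lemma \ref{cfsg}, there is an integer $n$ such that each finite subgroup of $G$ has a faithful representation of degree $n$ over some field. By Lemma \ref{dichotomy}, either $G$ has finite $2$-rank or its $2$-elements have bounded order. So by Lemma \ref{bounded} the set of finite simple sections of $G$ has bounded rank.

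By Lemma \ref{simple}, $G$ is simple. Each subgroup $\<L_1,\ldots,L_s\>$ in that lemma is generated by finitely many involutions, and is generated by its own conjugates of $t$. Thus Lemma \ref{linear} applies with $Y=\<t\>$. Finally, if $G$ is finite then saturation shows that $G$ is isomorphic to a member of $\M$.
\end{proof}

\begin{cor}\label{cor}
Let $G$ be a periodic group saturated with a set of finite non-abelian simple groups of bounded rank. If $G$ is neither finite nor of Lie type over a locally finite field, then $G$ has an infinite finitely generated simple section which contains an involution.
\end{cor}
\begin{proof}
By Theorem \ref{thmA} $(i)$, some non-trivial subgroup $K$ is generated by finitely many $2$-elements and has no proper subgroup of finite index. Being finitely generated, $K$ has a simple quotient. This quotient is infinite and is generated by $2$-elements.
\end{proof}

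\section{Sets of Unbounded Rank}\label{sec-examples}

We now assume that $\M$ does not have bounded rank. Our groups are direct limits of regular representations, as is P.~Hall's universal locally finite group \cite{Hall}. For a different embedding theorem relating residually finite periodic groups to finite simple groups, see Schesler \cite{Schesler}.

\begin{lemma}\label{wreath}
Let $B$ be a countable residually finite periodic group and let $F$ be a finite subgroup of $B$. Then $B$ embeds in a countable residually finite periodic group $B^+$ in such a way that $F$ lies in a subgroup of $B^+$ isomorphic to a member of $\M$.
\end{lemma}
\begin{proof}
Some finite quotient of $B$ is faithful on $F$. So by Lemma \ref{cfsg} there are $L\in \M$ and a homomorphism $\pi:B\rightarrow L$ which is injective on $F$. Let $B^+$ be the regular wreath product $B\wr L$, regarded as the group of all permutations of $B\times L$ of the form
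\[(\beta,\lambda)\mapsto (\beta u(\lambda),\lambda l),\]
where $l\in L$ and $u:L\rightarrow B$ is a function. The base group is a finite direct power of $B$ and has finite index, so $B^+$ is countable, residually finite and periodic. We identify $l \in L$ with $(\beta,\lambda)\mapsto(\beta,\lambda l)$, and we embed $B$ in $B^+$ by letting $b\in B$ act as
\[(\beta,\lambda)\mapsto(\beta b,\lambda \pi(b)).\]

Let $R$ be a set of representatives for the left cosets of $\pi(F)$ in $L$. As $\pi$ is injective on $F$, we may define $u:L\rightarrow B$ by $u(\rho\pi(x)):=x$ for $\rho\in R$ and $x\in F$. Then $u(\lambda\pi(x))=u(\lambda)x$ for all $\lambda \in L$ and $x \in F$. Let $w\in B^+$ be the permutation $(\beta,\lambda)\mapsto(\beta u(\lambda),\lambda)$. For $x\in F$, the element $w^{-1}\pi(x)w$ sends $(\beta,\lambda)$ to
\[(\beta u(\lambda)^{-1}u(\lambda\pi(x)),\lambda\pi(x))=(\beta x,\lambda\pi(x)).\]
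So the image of $F$ in $B^+$ lies in $L^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} $(ii)$]
Let $B_0$ be a countable residually finite periodic group. We construct a chain $B_0\leq B_1\leq \cdots$ of such groups. Fix a surjection $m\mapsto (i(m),j(m))$ from the non-negative integers onto the set of pairs of non-negative integers, with $i(m)\leq m$ for all $m$. Once $B_i$ has been constructed, list its finite subgroups as $F_{i,0},F_{i,1},\ldots$, allowing repetitions. Let $B_{m+1}$ be obtained by applying Lemma \ref{wreath} to $B_m$ and its subgroup $F_{i(m),j(m)}$.

The union $G$ of the chain is periodic and locally residually finite. Each finite subgroup of $G$ is some $F_{i,j}$, so $G$ is saturated with $\M$. By Lemma \ref{simple}, $G$ is simple.
\end{proof}

Finally, take $B_0$ to be an infinite finitely generated residually finite periodic group, such as that of \cite{Grigorchuk}. The resulting group $G$ is locally graded, periodic and saturated with $\M$, but it is not locally finite. Together with part $(i)$, this proves the last assertion of Theorem \ref{thmA}.

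\end{document}
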